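\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\RSS}{\mathrm{RSS}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Geometric ergodicity of Horseshoe Gibbs samplers for every proper global prior, with rates free of the number of predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing proofs of geometric ergodicity for the standard blocked Horseshoe Gibbs samplers need the prior of the global shrinkage parameter to be truncated, or to have a negative moment whose order grows with the number $p$ of predictors. This excludes the default half-Cauchy prior. First, we prove that these samplers are geometrically ergodic for every proper global prior and every design matrix, with a lower bound on the spectral gap that does not depend on $p$. Second, for the half-Cauchy global prior, we prove that the unblocked sampler of Makalic and Schmidt is geometrically ergodic whenever the posterior is proper. Finally, we remove or weaken the known conditions for two regularized Horseshoe samplers. The proofs rest on an isoperimetric inequality for the posterior of the logarithms of the local shrinkage parameters.
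\end{abstract}

\section{Introduction}

In the Gaussian regression model $y=X\beta+\sigma\varepsilon$, one observes $y\in\R^n$ and an $n\times p$ matrix $X$ with columns $x_1,\dots,x_p$, and $\varepsilon\sim\mathcal N_n(0,I)$. When $p$ is large and $\beta$ is thought to be sparse, a common choice is the Horseshoe prior \cite{CPS}:
\begin{equation}\label{prior}
\begin{gathered}
\beta_j\mid\lambda,\sigma^2,\tau^2\sim\mathcal N(0,\sigma^2\tau^2\lambda_j^2),\qquad \lambda_j\sim C^+(0,1),\qquad\text{independently over }j,\\
\tau^2\sim\pi_\tau,\qquad \pi(\sigma^2)\propto(\sigma^2)^{-a-1}e^{-b/\sigma^2}.
\end{gathered}
\end{equation}
For $a,b>0$ the prior on $\sigma^2$ is the Inverse-Gamma law $\IG(a,b)$. We also allow improper choices such as $a=b=0$. Our standing assumptions are
\[
X\ne0,\qquad \alpha:=a+n/2>0,\qquad b\ge0,\qquad 2b+|y|^2>0 .
\]
The usual prior for the global parameter is $\tau\sim C^+(0,1)$.

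The posterior $\Pi$ is typically explored by Gibbs sampling. A sampler with kernel $K$ is \emph{geometrically ergodic} if there are $\rho<1$ and a finite function $C$ such that
\[
\|K^m(x_0,\cdot)-\Pi\|_{\TV}\le C(x_0)\rho^m\qquad\text{for every starting point $x_0$ and every $m$.}
\]
This property is the usual justification for central limit theorems and Monte Carlo standard errors.

Johndrow, Orenstein and Bhattacharya \cite{JOB} proved it for a two-block sampler, which we call $K_{JOB}$, after truncating the local and global parameters. Biswas et al.\ \cite{BBJJ} removed the local truncation, but required $\pi_\tau$ to have compact support in $(0,\infty)$. Bhattacharya, Khare and Pal \cite[Theorem 2.1]{BKP} treated a version $K_{aug}$ with additional latent variables. They assume that $\tau^2$ has a positive prior moment of order $\delta/2$ and a negative prior moment of order $(p+\delta)/2$, with $\delta>0.00162$. Under the half-Cauchy prior $\tau^2$ has negative moments only of order below $1/2$, so this fails for every $p$.

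The closest later work that we know of is by Hamura \cite{Ham}, and it concerns other algorithms. One is a reparametrized sampler, shown to be geometrically ergodic for certain three-parameter beta priors whose shape parameter at the origin exceeds $(\log2-1/2)p$. The others need no negative moment. They use a non-centered parametrization and a further latent vector, are constructed for invertible $X^TX$, and are analyzed under a positive moment condition or an upper truncation. None of these results gives a rate that is uniform in $p$.

\medskip\noindent
\textbf{Contribution \#1.} For $a,b>0$ we prove that $K_{aug}$ and $K_{JOB}$ are geometrically ergodic for \emph{every} probability measure $\pi_\tau$ (Theorem \ref{main}). The result is quantitative. Let $r$ be the rank of $X$, let $x_*=\max_j|x_j|$, and let $\tau_*$ be a prior median of $\tau$. Put $\RSS=\min_\beta|y-X\beta|^2$ and
\begin{equation}\label{constants}
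\ell=\log(e+\tau_*x_*),\qquad R=\left(\frac{2b+|y|^2}{2b+\RSS}\right)^{\alpha}.
\end{equation}
Then $1-\rho\ge c_0R^{-1}e^{-100r\ell}$ for a universal $c_0>0$. If $\log\tau$ has a log-concave prior, as in the half-Cauchy case, then $1-\rho\ge c_0/(Rr^2\ell^2)$. Since $r\le n$ and $R\le(1+|y|^2/2b)^\alpha$, the rate stays bounded away from one however many predictors of bounded norm are added.

\medskip\noindent
\textbf{Contribution \#2.} The widely used sampler of Makalic and Schmidt \cite{MS} draws $\tau^2$ given $\beta$, and is not covered by the arguments of \cite{BKP}, as noted there. We prove that it is geometrically ergodic whenever the posterior is proper (Theorem \ref{thmMS}). This includes the prior $\pi(\sigma^2)\propto1/\sigma^2$.

\medskip\noindent
\textbf{Contribution \#3.} For the regularized Horseshoe of Piironen and Vehtari \cite{PV}, we remove the moment condition of \cite[Theorem 3.1]{BKP}. For the variant of Nishimura and Suchard \cite{NS}, we remove the truncation in \cite[Theorem 3.2]{BKP}, weaken its moment condition, and also cover the half-Cauchy prior (Theorems \ref{thmPV} and \ref{thmNS}).

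\medskip
The works above use drift conditions. We instead combine isoperimetry with a ``close coupling'' estimate. This method is due to Lov\'asz and others \cite{Lov,ALPW}, and was applied to the Bayesian lasso in \cite{LZ,CQ}. It does not apply directly to $\beta$, whose Horseshoe posterior is unbounded and can be multimodal. Three observations make it work for $v_j=\log\lambda_j^2$. A sign symmetry reduces the problem to $y=0$. For $y=0$ and fixed $\tau$, the posterior of $v$ is log-concave. Its relative entropy with respect to the prior is controlled by a sum of leverages, which is at most $r$ whatever the value of $p$.

Section \ref{sec2} treats the original Horseshoe and Section \ref{sec3} its regularized variants. Appendix \ref{appA} contains the entropy bound. Appendix \ref{appB} states the published results (F1)--(F6) that we use and proves some general facts about isoperimetry. As in \cite{BKP}, all conditional draws are taken to be exact.

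\section{Geometric ergodicity of Horseshoe Gibbs samplers}\label{sec2}

\subsection{The two-block samplers}

Let $v_j=\log\lambda_j^2$ and $t=\log\tau^2$, and let $q$ be the prior law of $t$. The prior density of $v$ is
\[
g(v)=\prod_{j=1}^pg_1(v_j),\qquad g_1(x)=\frac1{2\pi\cosh(x/2)},
\]
which is log-concave. We write $v+t$ for the vector $(v_j+t)_{j=1}^p$. For $u\in\R^p$ define
\begin{gather*}
M_u=I_n+X\diag(e^{u})X^T,\qquad D(u)=(\det M_u)^{-1/2},\\
S(u)=b+\tfrac12y^TM_u^{-1}y,\qquad L(u)=D(u)S(u)^{-\alpha}.
\end{gather*}
Following \cite{MS}, introduce $\nu_j\sim\IG(1/2,1)$ with $\lambda_j^2\mid\nu_j\sim\IG(1/2,1/\nu_j)$.

Put $\theta=\beta/\sigma$ and $\omega=\sigma^{-2}$. Under the prior, $\theta$ given $(v,t,\nu)$ has density $\varphi_{v+t}$, where $\varphi_u$ is the $\mathcal N_p(0,\diag(e^u))$ density. The posterior of $(\theta,\omega,v,t,\nu)$ is proportional to the prior of $(\theta,v,t,\nu)$ times
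\[
\psi(\theta,\omega)=\frac{\omega^{\alpha-1}}{\Gamma(\alpha)}\exp\left(-b\omega-\tfrac12|\sqrt\omega\,y-X\theta|^2\right).
\]
A Gaussian and a Gamma integral give $\iint\psi\varphi_u\,d\theta\,d\omega=L(u)$. Hence the posterior density of $v$ is
\begin{equation}\label{mu}
\mu(v)=N^{-1}g(v)H(v),\qquad H(v)=\int L(v+t)\,q(dt),\qquad N=\int gH .
\end{equation}
By Proposition \ref{basic}, $\log L$ is Lipschitz. So $H$ is finite and positive everywhere when the posterior is proper. This is the case if $q$ is a probability measure and $2b+\RSS>0$, since $L$ is then bounded.

With $A=X^TX+\diag(e^{-v-t})$, the posterior conditionals are
\begin{equation}\label{cond}
\begin{gathered}
t\mid v\sim L(v+t)\,q(dt)/H(v),\qquad \sigma^2\mid t,v\sim\IG(\alpha,S(v+t)),\\
\beta\mid\sigma^2,t,v\sim\mathcal N_p(A^{-1}X^Ty,\sigma^2A^{-1}),\qquad \nu_j\mid\beta,\sigma^2,t,v\sim\IG(1,1+e^{-v_j}),\\
\lambda_j^2\mid\beta,\sigma^2,t,\nu\sim\IG\Big(1,\ \frac1{\nu_j}+\frac{\theta_j^2}{2\tau^2}\Big),
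\end{gathered}
\end{equation}
independently over $j$. One step of $K_{aug}$ does the following.
\begin{enumerate}
\item Draw $Z=(t,\sigma^2,\beta,\nu)$ given $v$.
\item Draw $v$ given $Z$.
\end{enumerate}
The sampler $K_{JOB}$ is the same with $\nu$ left out of $Z$. Its second step draws each $v_j$ from the density proportional to $(1+e^{v_j})^{-1}\exp(-e^{-v_j}\theta_j^2/2\tau^2)$.

Let $P_{aug}$ and $P_{JOB}$ be the kernels of the corresponding $v$-chains. Each is reversible with respect to $\mu$ and positive semidefinite \cite{LWK}. Its norm on the mean-zero functions in $L^2(\mu)$ is therefore $1-\gap(P)$, where
\begin{equation}\label{gap}
\gap(P)=\inf_f\frac{\langle f,(I-P)f\rangle_\mu}{\Var_\mu f}=\inf_f\frac{\E_\Pi\Var(f(v)\mid Z)}{\Var_\mu f}.
\end{equation}
Conditioning on fewer variables increases the numerator, so
\begin{equation}\label{order}
\gap(P_{JOB})\ge\gap(P_{aug}).
\end{equation}
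A positive gap gives convergence from every starting point.

\begin{lem}\label{start}
Let $K$ be $K_{aug}$ or $K_{JOB}$, with $v$-chain $P$, and suppose that the posterior is proper. If the starting point $x_0$ has $v$-component $v_0$, then for $m\ge2$
\[
\|K^m(x_0,\cdot)-\Pi\|_{\TV}\le\tfrac12\,\mu(v_0)^{-1/2}\,(1-\gap(P))^{m-2}.
\]
\end{lem}

\begin{proof}
A density $\phi$ on $\R$ with $(\log\phi)'\ge-1$ satisfies $1\ge\int_0^\infty\phi(x)e^{-s}ds=\phi(x)$. In both samplers $\pi(v\mid z)$ is a product of such densities, so $\pi(v\mid z)\le1$. The transition density $k$ of $P$ thus satisfies
\[
\mu(v_0)k(v_0,v)=\int\pi(v_0\mid z)\pi(v\mid z)\,\Pi(dz)\le\mu(v).
\]
So $f_0=k(v_0,\cdot)/\mu$ has $\mu$-mean $1$ and is at most $1/\mu(v_0)$, whence $\Var_\mu f_0\le1/\mu(v_0)$. By reversibility,
\[
\|P^{m-1}(v_0,\cdot)-\mu\|_{\TV}\le\tfrac12\|P^{m-2}(f_0-1)\|_{L^2(\mu)}\le\tfrac12\mu(v_0)^{-1/2}(1-\gap(P))^{m-2}.
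\]
The $m$th state of the full chain is obtained from the $(m-1)$th value of $v$ by a kernel that maps $\mu$ to $\Pi$. This cannot increase total variation distance.
\end{proof}

\subsection{Reduction to a zero response}

The \emph{reference model} has the same $X$, $\alpha$ and $q$, but $y=0$ and $b=1$. In it $L=D$. We write $P_0,\mu_0,H_0,N_0$ for its versions of $P_{aug},\mu,H,N$.

\begin{lem}\label{zero}
If $q$ is a probability measure and $2b+\RSS>0$, then $\gap(P_{aug})\ge\gap(P_0)/R$.
\end{lem}

\begin{proof}
Put $k_-=(b+|y|^2/2)^{-\alpha}$ and $k_+=(b+\RSS/2)^{-\alpha}$, so that $R=k_+/k_-$. Proposition \ref{basic}(iii) gives $k_-H_0\le H\le k_+H_0$. Hence $L^2(\mu)=L^2(\mu_0)$, and for $f$ in this space
\begin{equation}\label{varcomp}
N\Var_\mu f=\inf_{s\in\R}\int(f-s)^2gH\le k_+N_0\Var_{\mu_0}f .
\end{equation}
By \eqref{cond}, $\Var(f(v)\mid Z)$ is a function $V(\theta,t,\nu)\ge0$. It is the same in both models and is even in $\theta$. With $\Psi(\theta)=\int\psi(\theta,\omega)\,d\omega$,
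\[
N\langle f,(I-P_{aug})f\rangle_\mu=\E_{prior}[\Psi(\theta)V],\qquad
N_0\langle f,(I-P_0)f\rangle_{\mu_0}=\E_{prior}[e^{-|X\theta|^2/2}V].
\]
The prior of $(\theta,t,\nu)$ is invariant under $\theta\mapsto-\theta$. So in the first expectation $\Psi(\theta)$ may be replaced by
\[
\frac{\Psi(\theta)+\Psi(-\theta)}2
=e^{-|X\theta|^2/2}\int_0^\infty\frac{\omega^{\alpha-1}}{\Gamma(\alpha)}e^{-(b+|y|^2/2)\omega}\cosh(\sqrt\omega\,y^TX\theta)\,d\omega
\ge k_-e^{-|X\theta|^2/2}.
\]
The first expectation is thus at least $k_-$ times the second. Now use \eqref{varcomp} and \eqref{gap}.
\end{proof}

\subsection{Isoperimetry and close coupling for the $v$-chain}

The \emph{Cheeger constant} $\Ch(\gamma)$ of a probability density $\gamma$ on $\R^d$ is the largest number such that
\[
\Ch(\gamma)\,\inf_{s\in\R}\int|f-s|\,d\gamma\le\int|\nabla f|\,d\gamma\qquad\text{for all bounded Lipschitz }f.
\]
We call $q$ \emph{log-concave} if it has a log-concave density or is a point mass.

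\begin{lem}\label{iso}
Let $k=24r\ell$. There is a universal $c_1>0$ such that $\Ch(\mu_0)\ge c_1e^{-2k}/k$ for every probability measure $q$. If $q$ is log-concave, then $\Ch(\mu_0)\ge c_1/k$.
\end{lem}

\begin{proof}
Let $T=\log\tau_*^2$ and $H_T(v)=\int_{t\le T}D(v+t)\,q(dt)$. Since $D$ is nonincreasing in each coordinate and $T$ is a median of $q$,
\[
\int_{t>T}D(v+t)\,q(dt)\le\tfrac12D(v+T)\le H_T(v).
\]
Thus $H_T\le H_0\le2H_T$. By Proposition \ref{stable}(i), it suffices to bound the Cheeger constant of $\bar\mu\propto gH_T$.

We have $\bar\mu=\int\gamma_t\,\bar q(dt)$, where $\gamma_t(v)\propto g(v)D(v+t)$ and $\bar q$ is a probability measure on $(-\infty,T]$. By Propositions \ref{basic} and \ref{entropy}, each $\gamma_t$ is log-concave and
\begin{equation}\label{klk}
\KL(\gamma_t\|g)\le k\qquad(t\le T).
\end{equation}
If $q$ is log-concave, then $\bar\mu$ is log-concave by (F1), and $\KL(\bar\mu\|g)\le k$ by convexity. Proposition \ref{transfer} gives the second assertion.

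For general $q$, we first show that any two components overlap. The ratio $\rho_t=\gamma_t/g$ is nonincreasing in each coordinate, and $g$ is a product density. By Harris' inequality (F3), followed by (F5) and \eqref{klk}, for all $s,t\le T$,
\[
\int\min(\gamma_s,\gamma_t)\ge\E_g[(\rho_s\wedge1)(\rho_t\wedge1)]\ge\E_g[\rho_s\wedge1]\,\E_g[\rho_t\wedge1]\ge\tfrac14e^{-2k}=:\eta .
\]
Let $f$ be bounded and Lipschitz. Put $m_t=\int f\,d\gamma_t$, $d_t=\int|f-m_t|\,d\gamma_t$ and $\bar d=\int d_t\,\bar q(dt)$. Since $d_t\le2\inf_s\int|f-s|\,d\gamma_t$, Proposition \ref{transfer} applied to each $\gamma_t$ gives
\[
\bar d\le Ck\int|\nabla f|\,d\bar\mu
\]
with $C$ universal. Integrating $|m_s-m_t|\le|f-m_s|+|f-m_t|$ against $\min(\gamma_s,\gamma_t)$ gives $\eta|m_s-m_t|\le d_s+d_t$. Choose $s\le T$ with $d_s\le\bar d$. Then
\[
\int|f-m_s|\,d\bar\mu\le\bar d+\int|m_t-m_s|\,\bar q(dt)\le\frac{3\bar d}\eta\le12Cke^{2k}\int|\nabla f|\,d\bar\mu .\qedhere
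\]
\end{proof}

Next we compare the chain started from two nearby points. Let $Q_v$ be the posterior law of $Z=(t,\sigma^2,\beta,\nu)$ given $v$.

\begin{lem}\label{couple}
Let $q$ be any $\sigma$-finite measure for which the posterior is proper. Let $B$ be a Lipschitz constant of $\log L$, and let $\Delta=|v-v'|$. Then
\[
\|Q_v-Q_{v'}\|_{\TV}^2\le\tfrac38\Delta^2+2B\Delta .
\]
In the reference model with $q$ log-concave, the term $2B\Delta$ can be omitted.
\end{lem}

\begin{proof}
We compute the Hellinger affinity $\mathcal A=\int\sqrt{dQ_v\,dQ_{v'}}$. Let $\chi_j=\cosh((v_j-v_j')/2)$, and define $\bar v$ by $e^{-\bar v_j}=(e^{-v_j}+e^{-v_j'})/2$. Multiplying the Gaussian densities gives, for every $t$,
\[
\sqrt{\varphi_{v+t}\,\varphi_{v'+t}}=\varphi_{\bar v+t}\prod_j\chi_j^{-1/2}.
\]
Given $v$, the triple $(\theta,\omega,t)$ has density $\psi\varphi_{v+t}/H(v)$ with respect to $d\theta\,d\omega\,q(dt)$. Its contribution to $\mathcal A$ is therefore $\prod_j\chi_j^{-1/2}\,H(\bar v)/\sqrt{H(v)H(v')}$.

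The variables $1/\nu_j$ are independent of this triple and exponential with rates $1+e^{-v_j}$. Exponential laws with rates $s,s'$ have affinity $1/\cosh(\frac12\log(s/s'))$, and $\log(1+e^{-x})$ is $1$-Lipschitz. So $\nu_j$ contributes a factor of at least $1/\chi_j$. Using $\cosh x\le e^{x^2/2}$, we get
\[
\mathcal A\ge e^{-3\Delta^2/16}\,\frac{H(\bar v)}{\sqrt{H(v)H(v')}} .
\]
Each $\bar v_j$ lies between $v_j$ and $v_j'$, and $\log H$ is $B$-Lipschitz. Hence the last ratio is at least $e^{-B\Delta}$.

In the reference model with $q$ log-concave, $H_0$ is nonincreasing in each coordinate and log-concave by (F1). Since $\bar v_j\le(v_j+v_j')/2$, the ratio is then at least $1$. In both cases we conclude by (F5), which gives $\|Q_v-Q_{v'}\|_{\TV}^2\le1-\mathcal A^2\le-2\log\mathcal A$.
\end{proof}

The same bounds hold for $\|P_{aug}(v,\cdot)-P_{aug}(v',\cdot)\|^2_{\TV}$, because the new $v$ depends on the old one only through $Z$. With Proposition \ref{conduct}, \eqref{order} and Lemma \ref{start}, this gives a criterion valid for any proper posterior:
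\begin{equation}\label{criterion}
\Ch(\mu)>0\quad\Longrightarrow\quad K_{aug}\text{ and }K_{JOB}\text{ are geometrically ergodic.}
\end{equation}
Keeping track of constants gives the main result.

\begin{thm}\label{main}
Let $\pi_\tau$ be any probability measure on $(0,\infty)$. Suppose that $b>0$, or more generally that $2b+\RSS>0$. Then $K_{aug}$ and $K_{JOB}$ are geometrically ergodic. More precisely, there is a universal $c_0>0$ such that, for either kernel $K$, every starting point $x_0$ and every $m\ge2$,
\[
\|K^m(x_0,\cdot)-\Pi\|_{\TV}\le\tfrac12\,\mu(v_0)^{-1/2}\rho^{m-2},\qquad 1-\rho=\frac{c_0}{R\,(e+\tau_*x_*)^{100r}} .
\]
If the prior of $\log\tau^2$ is log-concave, the same bound holds with
\[
1-\rho=\frac{c_0}{R\,r^2\log^2(e+\tau_*x_*)} .
\]
\end{thm}

\begin{proof}
By Lemmas \ref{start} and \ref{zero} and \eqref{order}, it suffices to bound $\gap(P_0)$. In the reference model we may take $B=\sqrt r/2$, by Proposition \ref{basic}(ii). For $\Delta\le\epsilon:=1/(5\sqrt r)$, Lemma \ref{couple} bounds the squared total variation distance by $3/200+1/5<1/4$. Proposition \ref{conduct} and Lemma \ref{iso} give
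\[
\gap(P_0)\ge\frac1{1152}\min\Big\{1,\frac{c_1e^{-2k}}{5k\sqrt r}\Big\}^2 .
\]
Here $e^{-4k}=e^{-96r\ell}$ and $k^2r\le576(r\ell)^3\le576e^{3r\ell}$, which proves the first bound. If $q$ is log-concave, Lemma \ref{couple} allows $\epsilon=1/2$. Then $\gap(P_0)\ge\min\{1,c_1/(2k)\}^2/1152$, which proves the second.
\end{proof}

\begin{remark}
The second bound covers half-Cauchy, half-$t$, uniform and log-normal priors on $\tau$, and Gamma, Inverse-Gamma and three-parameter beta priors on $\tau^2$. It also covers their truncations to intervals, and fixed $\tau$.
\end{remark}

\begin{remark}
It is the rate $\rho$ that is free of $p$. The factor $\mu(v_0)^{-1/2}$ does depend on $p$. Also, $R$ typically grows exponentially in $n$, so the theorem does not give rapid mixing as $n\to\infty$. We do not claim that the dependence on $y$ or $r$ is optimal.
\end{remark}

\subsection{The sampler of Makalic and Schmidt}

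Now let $\tau\sim C^+(0,1)$, so that $q$ has density $g_1$. Write $\tau^2\mid\xi\sim\IG(1/2,1/\xi)$ with $\xi\sim\IG(1/2,1)$. The sampler $K_{MS}$ of \cite{MS} draws $\beta$, and then $\sigma^2,\lambda,\tau^2,\nu,\xi$ in a fixed order, each from its full conditional. The conditionals of $\beta,\lambda,\nu$ are as in \eqref{cond}. The others are
\begin{gather*}
\sigma^2\mid\cdot\sim\IG\Big(\alpha+\frac p2,\ b+\frac{|y-X\beta|^2}2+\sum_j\frac{\beta_j^2}{2\tau^2\lambda_j^2}\Big),\\
\tau^2\mid\cdot\sim\IG\Big(\frac{p+1}2,\ \frac1\xi+\sum_j\frac{\theta_j^2}{2\lambda_j^2}\Big),\qquad
\xi\mid\cdot\sim\IG(1,1+e^{-t}).
\end{gather*}
In this subsection we assume only that the posterior is proper, so $R$ may be infinite. Let $w=(v,t)$, with posterior density $\mu_w$.

\begin{lem}\label{joint}
$\Ch(\mu_w)>0$.
\end{lem}

\begin{proof}
With $M=M_{v+t}$, the density $\mu_w$ is proportional to
\[
\frac{e^{t/2}}{1+e^t}\prod_j\frac{e^{v_j/2}}{1+e^{v_j}}\cdot(\det M)^{\alpha-1/2}\,\big(S(v+t)\det M\big)^{-\alpha}.
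\]
By Proposition \ref{basic}(i), this is a product of real powers of polynomials in $e^t,e^{v_1},\dots,e^{v_p}$ with nonnegative coefficients. Proposition \ref{poly} applies.
\end{proof}

For a block $J$ of variables, let $\mathsf E_J$ be the operator that redraws $J$ from its full conditional. It is the orthogonal projection of $L^2(\Pi)$ onto the functions not depending on $J$. For any orthogonal projections, telescoping gives
\begin{equation}\label{tele}
\|f-\mathsf E_1\cdots\mathsf E_kf\|\le\sum_{i=1}^k\|f-\mathsf E_if\| .
\end{equation}

\begin{lem}\label{blocks}
There is $C<\infty$ such that every mean-zero $f\in L^2(\Pi)$ satisfies
\[
\|f\|\le C\sum_{J\in\{\beta,\sigma,\lambda,\tau,\nu,\xi\}}\|f-\mathsf E_Jf\| .
\]
\end{lem}

\begin{proof}
Let $Y=(\beta,\sigma^2,\nu,\xi)$ and $G=\mathsf E_\tau\mathsf E_\lambda\mathsf E_Y$. On functions of $w$, the operator $G^*G=\mathsf E_Y\mathsf E_\lambda\mathsf E_\tau\mathsf E_\lambda\mathsf E_Y$ is a $\mu_w$-reversible Markov kernel. From $w=(v,t)$ it draws $Y$, then a new value $v^+$ given $(Y,t)$, then $t$, and then $v$ again. The last two draws depend on $w$ only through $(Y,v^+)$.

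We claim that the law of $(Y,v^+)$ is uniformly continuous in $w$ for total variation. Given $w$, the blocks $(\beta,\sigma^2)$, $\nu$ and $\xi$ are independent. The law of $(\beta,\sigma^2)$ is uniformly continuous in $v+t$, by Lemma \ref{couple} with $q$ the point mass at $0$. The variables $1/\nu_j$ and $1/\xi$ are exponential, with log-rates that are $1$-Lipschitz in $w$. For each fixed $Y$ the same is true of the variables $e^{-v_j^+}$. This proves the claim.

By Lemma \ref{joint} and Proposition \ref{conduct}, the kernel has a positive gap. Thus there is $\rho_1<1$ with $\|Gf\|\le\rho_1\|\mathsf E_Yf\|\le\rho_1\|f\|$ for mean-zero $f$. By conditional independence, $\mathsf E_Y=\mathsf E_{\beta\sigma}\mathsf E_\nu\mathsf E_\xi$. So \eqref{tele} gives
\begin{equation}\label{five}
(1-\rho_1)\|f\|\le\|f-Gf\|\le\|f-\mathsf E_{\beta\sigma}f\|+\sum_{J\in\{\lambda,\tau,\nu,\xi\}}\|f-\mathsf E_Jf\| .
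\end{equation}

It remains to split the block $(\beta,\sigma^2)$. Condition on the other variables, write $S=S(v+t)$, and put
\[
U=\log(S/\sigma^2),\qquad \zeta=S^{-1/2}A^{1/2}(\beta-A^{-1}X^Ty).
\]
Then $e^U\sim\mathrm{Gamma}(\alpha,1)$ and $\zeta\mid U\sim\mathcal N_p(0,e^{-U}I)$. This joint law depends only on $\alpha$ and $p$. The density of $U$ is log-concave, and the law of $\zeta$ given $U$ is uniformly continuous in $U$ for total variation. By (F2) and Proposition \ref{conduct}, the chain $U\to\zeta\to U$ has a positive gap. Equivalently, $U$ and $\zeta$ have maximal correlation $\rho_2=\rho_2(\alpha,p)<1$. Integrating over the conditioning variables,
\[
\|\mathsf E_\beta\mathsf E_\sigma f-\mathsf E_{\beta\sigma}f\|\le\rho_2\|f-\mathsf E_{\beta\sigma}f\| .
\]
By \eqref{tele}, $(1-\rho_2)\|f-\mathsf E_{\beta\sigma}f\|\le\|f-\mathsf E_\beta f\|+\|f-\mathsf E_\sigma f\|$. Substitute this into \eqref{five}.
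\end{proof}

\begin{thm}\label{thmMS}
Let $\tau\sim C^+(0,1)$. If the posterior is proper, then $K_{MS}$, $K_{aug}$ and $K_{JOB}$ are geometrically ergodic.
\end{thm}

\begin{proof}
Since $\mu$ is a marginal of $\mu_w$, Proposition \ref{stable}(ii) gives $\Ch(\mu)>0$. So \eqref{criterion} covers the two-block samplers.

For $K_{MS}$ we use the argument behind the solidarity principle for Gibbs samplers \cite{CLM,MH}. Write the operator as $\mathsf E_6\cdots\mathsf E_1$. For mean-zero $f$, let $f_0=f$ and $f_i=\mathsf E_if_{i-1}$. As $f_i$ lies in the range of $\mathsf E_i$,
\[
\|f-\mathsf E_if\|^2\le\|f-f_i\|^2\le6\sum_{j=1}^6\|f_j-f_{j-1}\|^2=6\big(\|f\|^2-\|f_6\|^2\big).
\]
By Lemma \ref{blocks}, $K_{MS}$ has norm less than $1$ on mean-zero functions, and so does its adjoint.

As in Lemma \ref{start}, it now suffices to show that $K_{MS}(z^0,\cdot)$ has a bounded density with respect to $\Pi$ for each state $z^0$. Take logarithms of all positive variables, and number the blocks $z_1=\beta,z_2,\dots,z_6$ in the order of updating. The transition density is $k(z^0,z)=\prod_i\pi(z_i\mid z_{<i},z^0_{>i})$. Telescoping the ratio $\pi(z)/\pi(z^0)$ one block at a time (Brook's identity) gives
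\[
\frac{k(z^0,z)}{\pi(z)}=\frac1{\pi(z^0)}\prod_{i=1}^6\pi(z_i^0\mid z_{<i},z^0_{>i}).
\]
The factor with $i=1$ does not depend on $z$. The other factors are products of densities of logarithms of Inverse-Gamma variables. Each such density is bounded by a constant depending only on its shape parameter.
\end{proof}

\begin{remark}
For $a=b=0$ the posterior is proper for Lebesgue-almost every $y$, whatever $X$ is. Indeed, the integral of $(\det M)^{-1/2}(y^TM^{-1}y)^{-n/2}$ over the sphere $|y|=1$ does not depend on $M$. The claim follows from Tonelli's theorem and homogeneity in $y$.
\end{remark}

\section{Geometric ergodicity for regularized Horseshoe Gibbs samplers}\label{sec3}

\subsection{The regularized Horseshoe of Piironen and Vehtari}

Fix $c>0$. The prior of \cite{PV} replaces the variance of $\beta_j$ in \eqref{prior} by $\sigma^2e^{\tilde u_j}$, where
\[
\tilde u_j=\tilde u_j(v,t)=-\log(c^{-2}+e^{-v_j-t}).
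\]
As in \cite[Section 3.1]{BKP}, let $K_{aug,reg}$ be the Gibbs sampler with blocks $Z=(t,\sigma^2,\beta,\nu)$ and $v$. Formula \eqref{mu} and the first four laws in \eqref{cond} remain valid with $v+t$ replaced by $\tilde u$. Given $Z$, the $v_j$ are independent with densities proportional to
\begin{equation}\label{regcond}
(c^{-2}+e^{-v_j-t})^{1/2}e^{-v_j/2}\exp\Big\{-e^{-v_j}\Big(\frac1{\nu_j}+\frac{\theta_j^2}{2\tau^2}\Big)\Big\}.
\end{equation}

\begin{thm}\label{thmPV}
The sampler $K_{aug,reg}$ is geometrically ergodic for every probability measure $\pi_\tau$.
\end{thm}

\begin{proof}
Since $I\preceq M_{\tilde u}\preceq I+c^2XX^T$, the function $L(\tilde u)$ lies between two positive constants. So does $\mu/g$. Hence $\Ch(\mu)>0$ by (F2) and Proposition \ref{stable}(i).

For each $t$, the map $v\mapsto\tilde u$ is $1$-Lipschitz. The laws of $t$ given $v$ and given $v'$ therefore have a density ratio between $e^{-2B|v-v'|}$ and $e^{2B|v-v'|}$. By Lemma \ref{couple} with $q$ a point mass, the law of $(\beta,\sigma^2)$ given $(v,t)$ is uniformly continuous in $\tilde u$, and that of $\nu$ is uniformly continuous in $v$. So the law of $Z$ given $v$ is uniformly continuous in $v$ for total variation. By Proposition \ref{conduct}, the $v$-chain has a positive gap. Finally, the logarithmic derivative of \eqref{regcond} is at least $-1$, so the proof of Lemma \ref{start} applies.
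\end{proof}

\subsection{The variant of Nishimura and Suchard}

We take the prior of \cite{NS} in the form analyzed in \cite[Section 3.3]{BKP}. The law of $\beta$ given $(\lambda,\tau^2,\sigma^2)$ is as in the previous subsection, and $\tau^2\sim\pi_\tau$. Given $\tau^2$, the $\lambda_j$ are independent with density
\[
\kappa(\tau^2)\Big(1+\frac{\tau^2\lambda_j^2}{c^2}\Big)^{-1/2}\frac{2}{\pi(1+\lambda_j^2)},
\]
where $\kappa(\tau^2)$ is the normalizing constant. It lies between two positive constants for $\tau\le c$. For $\tau>c$, split the integral defining $1/\kappa$ at $\lambda_j=c/\tau$ and $\lambda_j=1$. With $t_+=\max(t,0)$, this gives
\begin{equation}\label{kappa}
\kappa(e^t)\asymp\frac{(1+e^t)^{1/2}}{1+t_+},
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. Let $\tilde K_{aug,reg}$ be the Gibbs sampler with blocks $(t,\sigma^2,\beta,\nu)$ and $v$.

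\begin{thm}\label{thmNS}
The sampler $\tilde K_{aug,reg}$ is geometrically ergodic in each of the following cases.
\begin{enumerate}
\item[(i)] $\int\kappa(s)^p\,\pi_\tau(ds)<\infty$. This holds if $\tau^2$ has a finite prior moment of order $p/2$.
\item[(ii)] $\tau\sim C^+(0,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
The joint prior is the Horseshoe prior multiplied by $\kappa(\tau^2)^p\exp(-|\beta|^2/(2c^2\sigma^2))$. Hence $\tilde K_{aug,reg}$ is exactly $K_{aug}$ for the data
\[
X^+=\begin{pmatrix}X\\c^{-1}I_p\end{pmatrix},\qquad y^+=\begin{pmatrix}y\\0\end{pmatrix},
\]
with the same $\alpha$ and $b$, and with $q(dt)$ replaced by $\kappa(e^t)^pq(dt)$. The residual sum of squares of these data is positive when $y\neq0$. In case (i) the new global prior is a finite measure, so Theorem \ref{main} applies after normalizing it.

In case (ii), let $\mu_w$ be the posterior density of $(v,t)$. Let $\mu'$ be obtained from it by replacing $\kappa(e^t)^p$ with $(1+e^t)^{p/2}$. By \eqref{kappa}, $\mu'\asymp(1+t_+)^p\mu_w$. The marginal likelihood $L(\tilde u)$ is bounded, so the posterior density of $t$ is at most a constant times $g_1(t)$. Thus $\mu'$ is integrable, and we normalize it. As in Lemma \ref{joint}, Proposition \ref{poly} gives $\Ch(\mu')>0$.

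Choose $s>p/\Ch(\mu')$. Then $\mu_w\asymp(s+t_+)^{-p}\mu'$, and $p\log(s+t_+)$ is $(p/s)$-Lipschitz. Parts (iii), (i) and (ii) of Proposition \ref{stable}, in that order, show that the $v$-marginal of $\mu_w$ has a positive Cheeger constant. Now apply \eqref{criterion}.
\end{proof}

\appendix

\section{An entropy bound that is uniform in $p$}\label{appA}

Define the leverages $h_j(u)=e^{u_j}x_j^TM_u^{-1}x_j$. With $M_{-j}=M_u-e^{u_j}x_jx_j^T$ and $s_j=e^{u_j}x_j^TM_{-j}^{-1}x_j$, the rank-one update formulas give
\begin{equation}\label{rankone}
\det M_u=(1+s_j)\det M_{-j},\qquad h_j=\frac{s_j}{1+s_j}.
\end{equation}

\begin{prop}\label{basic}
\begin{enumerate}
\item[(i)] Both $\det M_u$ and $S(u)\det M_u$ are nonzero polynomials in $e^{u_1},\dots,e^{u_p}$ with nonnegative coefficients. The function $D$ is log-concave, nonincreasing in each coordinate, and at most $1$.
\item[(ii)] $0\le h_j\le1$ and $\sum_jh_j\le r$. The function $\log D$ is $(\sqrt r/2)$-Lipschitz, and $\log L$ is $(\sqrt r/2+\alpha)$-Lipschitz.
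\item[(iii)] $b+\RSS/2\le S(u)\le b+|y|^2/2$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $X_J$ consist of the columns of $X$ indexed by $J\subseteq\{1,\dots,p\}$. Expansion in principal minors gives
\[
\det M_u=\sum_J\det(X_J^TX_J)\exp\Big(\sum_{j\in J}u_j\Big),
\]
where the empty set contributes $1$. This sum is log-convex and nondecreasing in each $u_j$. Next, $y^TM_u^{-1}y\,\det M_u=\det(M_u+yy^T)-\det M_u$. In the same expansion for the matrix $(X,y)$, this difference consists of the terms that use the column $y$.

(ii) The bounds on $h_j$ follow from \eqref{rankone}. The matrix $I-M_u^{-1}$ has rank $r$ and eigenvalues in $[0,1)$, and its trace is $\sum_jh_j$. Since $\partial_j\log D=-h_j/2$, we get $|\nabla\log D|^2\le r/4$. Also
\[
\sum_j|\partial_jS|=\tfrac12\,y^TM_u^{-1}(M_u-I)M_u^{-1}y\le S,
\]
so $\log S$ is $1$-Lipschitz.

(iii) If $P_X$ is the projection onto the column space of $X$, then $I-P_X\preceq M_u^{-1}\preceq I$.
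\end{proof}

For a positive random variable $F$, write $\Ent(F)=\E[F\log F]-\E F\log\E F$.

\begin{prop}\label{onedim}
Let $\lambda\sim C^+(0,1)$, $s\ge0$ and $\phi=(1+s\lambda^2)^{-1/2}$. Then
\[
\Ent(\phi)\le24\log(e+\sqrt s)\,\E[\phi(1-\phi^2)].
\]
\end{prop}

\begin{proof}
Assume $s>0$ and put $J=\E[\phi(1-\phi^2)]$. On the event $1\le s\lambda^2\le4$ we have $\phi(1-\phi^2)\ge1/3$. This event has probability at least $2\sqrt s/(\pi(s+4))$. Hence
\[
J\ge\frac2{15\pi}\min(s^{1/2},s^{-1/2}).
\]
Since $\phi\le1$, we have $\Ent(\phi)\le\E\phi\,\log(1/\E\phi)$ and $\E\phi\ge\E\phi^2=1/(1+\sqrt s)$.

If $s\le1$, the inequality $x\log(1/x)\le1-x$ gives
\[
\Ent(\phi)\le1-\E\phi\le\sqrt s\le\tfrac{15\pi}2J\le24J .
\]
If $s>1$, note that $1-\phi^2\ge1/2$ when $s\lambda^2\ge1$. Therefore
\[
\E\phi\le2J+\mathbf P(s\lambda^2<1)\le2J+\frac2{\pi\sqrt s}\le17J,
\]
and $\Ent(\phi)\le17J\log(1+\sqrt s)$.
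\end{proof}

\begin{prop}\label{entropy}
Let $\gamma_t(v)\propto g(v)D(v+t)$ and $\tau=e^{t/2}$. Then $\KL(\gamma_t\|g)\le24\,r\log(e+\tau x_*)$.
\end{prop}

\begin{proof}
Let $F(v)=D(v+t)$, so that $\KL(\gamma_t\|g)=\Ent_g(F)/\E_gF$. Write $\E_j$ and $\Ent_j$ for expectation and entropy over $v_j\sim g_1$ with the other coordinates fixed. By \eqref{rankone},
\[
F=(\det M_{-j})^{-1/2}\phi,\qquad h_j=1-\phi^2,\qquad\text{where }\phi=(1+s\lambda_j^2)^{-1/2},\quad s=\tau^2x_j^TM_{-j}^{-1}x_j .
\]
Neither $M_{-j}$ nor $s$ depends on $v_j$, and $s\le\tau^2x_*^2$. Entropy is homogeneous of degree one, so Proposition \ref{onedim} gives $\Ent_j(F)\le24\log(e+\tau x_*)\,\E_j[Fh_j]$. By (F3) and Proposition \ref{basic}(ii),
\[
\Ent_g(F)\le24\log(e+\tau x_*)\,\E_g\Big[F\sum_jh_j\Big]\le24\,r\log(e+\tau x_*)\,\E_gF .\qedhere
\]
\end{proof}

\section{Other technical results}\label{appB}

We use the following published results.
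\begin{enumerate}
\item[(F1)] Integrating a log-concave function over some of its variables gives a log-concave function \cite{Pre}.
\item[(F2)] Every log-concave probability density $\gamma$ on $\R^d$ has $\Ch(\gamma)>0$ \cite{Bob}. Moreover, $\Ch(\gamma)\ge c_2/\sup_f\int|f-\E_\gamma f|\,d\gamma$, where $c_2>0$ is universal and the supremum is over $1$-Lipschitz $f$ \cite{Mil09}.
\item[(F3)] Under a product probability measure on $\R^p$, bounded functions that are nonincreasing in each coordinate are nonnegatively correlated (Harris). Also $\Ent(F)\le\sum_j\E\Ent_j(F)$. See \cite[Chapters 2 and 4]{BLM}.
\item[(F4)] Let $g_1$ be a density on $\R$ with $\Ch(g_1)>0$. There is $\delta>0$, depending only on $g_1$, such that $\E\exp(\delta|f-\E f|)\le2$ under $g_1^{\otimes p}$, for every $p$ and every $1$-Lipschitz $f$. This follows from Cheeger's inequality, tensorization of the Poincar\'e inequality and the Gromov--Milman theorem; see \cite[Chapters 3 and 5]{Led}.
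\item[(F5)] For probability measures $Q,Q'$ we have $\int\min(dQ,dQ')\ge\frac12e^{-\KL(Q\|Q')}$ and $\|Q-Q'\|_{\TV}^2\le1-(\int\sqrt{dQ\,dQ'})^2$ \cite[Section 2.4]{Tsy}.
\item[(F6)] Let $P$ be reversible with respect to $\gamma$. If $\int_EP(w,E^c)\,\gamma(dw)\ge\Phi\gamma(E)$ whenever $\gamma(E)\le1/2$, then $\gap(P)\ge\Phi^2/8$ \cite{LS}.
\end{enumerate}

The first three propositions below are versions of known arguments, and we include their short proofs. The first is the conductance argument of \cite{Lov,ALPW}.

\begin{prop}\label{conduct}
Let $P$ be reversible with respect to a probability density $\gamma$ on $\R^d$. Suppose that $\|P(w,\cdot)-P(w',\cdot)\|_{\TV}\le1/2$ whenever $|w-w'|\le\epsilon$. Then
\[
\gap(P)\ge\min\{1,\epsilon\Ch(\gamma)\}^2/1152 .
\]
\end{prop}

\begin{proof}
Let $\gamma(E)\le1/2$ and $F=\int_EP(w,E^c)\,d\gamma=\int_{E^c}P(w,E)\,d\gamma$. Put
\[
E_1=\{w\in E:P(w,E^c)<1/4\},\qquad E_2=\{w\in E^c:P(w,E)<1/4\}.
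\]
These sets are at distance at least $\epsilon$. Each of $E\setminus E_1$ and $E^c\setminus E_2$ has measure at most $4F$. The function $f=(1-\mathrm{dist}(\cdot,E_1)/\epsilon)_+$ equals $1$ on $E_1$ and $0$ on $E_2$, and its gradient vanishes almost everywhere on both. Hence
\[
\Ch(\gamma)\,(\gamma(E)-4F)\le\Ch(\gamma)\min\{\gamma(E_1),\gamma(E_2)\}\le\int|\nabla f|\,d\gamma\le8F/\epsilon .
\]
So $F\ge\gamma(E)\min\{1,\epsilon\Ch(\gamma)\}/12$, and (F6) applies.
\end{proof}

The next statement is an instance of E.~Milman's transference principle \cite{Mil12}.

\begin{prop}\label{transfer}
There is a universal $c_3>0$ such that $\Ch(\gamma)\ge c_3/(1+\KL(\gamma\|g))$ for every $p$ and every log-concave probability density $\gamma$ on $\R^p$.
\end{prop}

\begin{proof}
Let $f$ be $1$-Lipschitz. The variational inequality for relative entropy and (F4) give
\[
\delta\int|f-\E_gf|\,d\gamma\le\KL(\gamma\|g)+\log2 .
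\]
Replacing $\E_gf$ by $\E_\gamma f$ at most doubles the left side. Now apply (F2).
\end{proof}

Parts (i) and (iii) below are $L^1$ forms of the perturbation principles of \cite{HS} and \cite{AS}.

\begin{prop}\label{stable}
Let $\gamma$ and $\gamma'$ be probability densities on Euclidean spaces.
\begin{enumerate}
\item[(i)] If $C_1\gamma\le\gamma'\le C_2\gamma$, then $\Ch(\gamma')\ge(C_1/C_2)\Ch(\gamma)$.
\item[(ii)] If $\gamma'$ is the image of $\gamma$ under a $C$-Lipschitz map, then $\Ch(\gamma')\ge\Ch(\gamma)/C$.
\item[(iii)] If $\gamma'=\phi\gamma$, where $\phi>0$ is bounded and $\log\phi$ is $\epsilon$-Lipschitz, then $\Ch(\gamma')\ge\Ch(\gamma)-\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (i) and (ii) follow from the definition and the chain rule. For (iii), recall that the infimum in the definition is attained at any median. If $s$ is a $\gamma$-median of $f$, then $0$ is a $\gamma$-median of the bounded Lipschitz function $(f-s)\phi$. Therefore
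\[
\Ch(\gamma)\int|f-s|\,d\gamma'\le\int|\nabla f|\,d\gamma'+\epsilon\int|f-s|\,d\gamma' .\qedhere
\]
\end{proof}

The last proof replaces each polynomial by its largest monomial, a standard device in the study of Mellin transforms \cite{NP}.

\begin{prop}\label{poly}
Let $F_1,\dots,F_k$ be nonzero polynomials in $d$ variables with nonnegative coefficients, and let $a_1,\dots,a_k\in\R$. If $\gamma(w)\propto\prod_iF_i(e^{w_1},\dots,e^{w_d})^{a_i}$ is a probability density on $\R^d$, then $\Ch(\gamma)>0$.
\end{prop}

\begin{proof}
Each $\log F_i(e^w)$ differs by a bounded amount from a maximum of finitely many linear forms. Hence $\gamma\asymp e^{-U}$, where $U$ is Lipschitz and positively homogeneous of degree one. If $U(w)\le0$ for some $w\ne0$, then $U$ is bounded above on the unit neighborhood of the ray through $w$. This contradicts integrability. So $\varrho(w)=U(w)/|w|$ lies between two positive constants. It is also constant on rays and Lipschitz on the unit sphere.

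It follows that $\Theta(w)=\varrho(w)w$ and its inverse $x\mapsto x/\varrho(x)$ are both Lipschitz, and $|\Theta(w)|=U(w)$. The image under $\Theta^{-1}$ of the log-concave density proportional to $e^{-|x|}$ has density proportional to $e^{-U}|\det\nabla\Theta|\asymp\gamma$. Apply (F2) and Proposition \ref{stable}(ii) and (i).
\end{proof}

\end{document}
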